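\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\uu}{\mathfrak u}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Normal forms of foliations and curves defined by a function\\
of arbitrary topological type.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give explicit polynomial normal forms for the germs of foliations defined by a
holomorphic or Darboux function of two variables, in every topological class. The
branches may be singular and have arbitrary contacts. The normal forms cover the whole
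class and are unique up to the diagonal action of a two-dimensional torus and a finite
group. This describes the global marked moduli spaces of foliations and of functions.
We then show that the analytic classes of curves are the orbits of a solvable group
acting on the space of normal forms. The corresponding distribution is rationally
integrable, and its field of first integrals is purely transcendental.
\end{abstract}

\section*{Introduction}

Let $f=\prod f_i^{\lambda_i}$, where the $f_i$ define distinct irreducible germs of
curves in $(\C^2,0)$ and the $\lambda_i$ are non-zero complex numbers. Three objects can
be classified up to a change of coordinates: the curve $S=\{\prod f_i=0\}$, the
foliation defined by $\omega=\sum\lambda_i\,df_i/f_i$ and, if the $\lambda_i$ are
positive integers, the function $f$ itself. We fix the $\lambda_i$ and the topological
class of $S$, excluding the trivial cases of a smooth curve and of a normal crossing.
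Everything is \emph{marked}: the branches are numbered and conjugacies respect the
numbering.

The local moduli of such foliations are given by Mattei's theory of unfoldings
\cite{Ma1}. Genzmer and Paul found global normal forms when the branches are smooth and
transverse \cite{GP1}. On the space of these normal forms they studied the distribution
$\mathcal C$ along which the curve is constant. They proved that it is rationally
integrable, and recovered a dimension formula of Granger \cite{Gr}. They later treated
the topologically quasi-homogeneous classes \cite{GP2}. In both papers the passage from
local to global uses a $\C^*$-action which contracts the class onto its
quasi-homogeneous members. No such action is available in general. Loubani \cite{Lo}
obtained local normal forms, and their unicity, for a family of non quasi-homogeneous
classes with smooth branches, resolved by two blow-ups. For reduced functions, B\"ohm,
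Marais and Pfister \cite{BMP} extended Arnold's lists of normal forms \cite{AGV} to the
germs with non-degenerate Newton boundary. Our purpose is to remove every restriction on
the topological class.

\bigskip
{\bf Statements of the results.}
In Section 1 we attach to the class a tree, and to the tree an increasing list of
rational numbers $w_j$ and a number $\epsilon\in\{0,1\}$. These data select finitely many
Puiseux coefficients. They define a family
$$N_a=x^{\lambda_0}\prod_{i=1}^pF_{i,a}(x,y)^{\lambda_i},\qquad a\in A=B\times\C^r,$$
where the $F_{i,a}$ are polynomials in $x,y,a$, and $B$ is the complement of finitely many
hyperplanes in a vector space. A group $\Gamma=\Gamma_0\times(\C^*)^2$, with $\Gamma_0$
finite, acts diagonally on $A$. None of $A$, $\Gamma$, $F_{i,a}$ depends on $\lambda$. We put
$$\delta=\sum_j\max\big(0,\lfloor w_j\rfloor-\epsilon\big).$$

Each node $v$ of the tree gives a linear form $|\lambda|_v$ with positive coefficients,
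defined in (\ref{res}). Our only assumption is
$$(H)\qquad |\lambda|_v\neq0\quad\mbox{for every node }v.$$
It always holds for holomorphic functions. For smooth transverse branches it is the
non-dicriticalness condition $\sum\lambda_i\ne0$ of \cite{GP1}. It cannot be dropped
(Remark \ref{dic}).

\begin{theorem}\label{A}
Fix any topological class and multiplicities satisfying $(H)$. The foliation defined by
any $f$ in this class is analytically equivalent to the one defined by some $N_a$, and
$a\in A$ is unique up to the action of $\Gamma$. Thus the marked moduli space of
foliations is $A/\Gamma$. The dimension of $A$ is $\delta+1$.
\end{theorem}

\begin{theorem}\label{B}
Suppose that the $\lambda_i$ are positive integers. Let $A_1\subset A$ be the slice, of
dimension $\delta$, on which the first coordinate of $B$ equals $1$. Every function of
the class is right equivalent to some $N_a$ with $a\in A_1$, and $a$ is unique up to a
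finite group of diagonal transformations.
\end{theorem}

\noindent In particular each $\mu$-constant stratum of functions of two variables is
covered by a single polynomial normal form, whether it is Newton degenerate or not.

Let $S_a$ be the curve of $N_a$, $\mu$ its Milnor number and $\tau(a)$ its Tjurina number.

\begin{theorem}\label{C}
There is a solvable algebraic group $\GG$ acting on $A$ whose orbits are the marked
analytic classes of the curves $S_a$. It is generated by $\Gamma$ and by the flows of
finitely many triangular vector fields $X_{i,j}$. The orbit of $a$ has codimension
$\delta-\mu+\tau(a)$.

The distribution $\mathcal C$ tangent to the orbits is rationally integrable. More
precisely, $\C(A)^\GG$ is generated by $\delta-\mu+\min\tau$ algebraically independent
first integrals, which classify the curves over a dense Zariski open set. Hence the
generic component of the marked moduli space of curves is a rational variety.
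\end{theorem}

\noindent The main new results are Theorems \ref{A} and \ref{B}. More was known for
curves. Hernandes and Rodrigues Hernandes \cite{HH} classify all plane curves, by normal
forms which vary with a stratification by analytic invariants. Genzmer \cite{Ge} gives an
algorithm for the generic dimension of their moduli space; see also \cite{FR} for
branches. We do not recompute $\min\tau$. The role of $\mu-\tau$ goes back to Mattei
\cite{Ma2}. The point of Theorem \ref{C} is that the description of \cite{GP1}, on a single
parameter space, holds in every class.

The proofs use no contracting action. In Section 2 we restrict infinitesimal deformations
to an auxiliary Jacobian curve, on which the trivial ones can be read off. This gives a
triangular differential system, which we integrate globally in Section 3. Section 4 deals
with curves and ends with examples.

\section{Prenormal forms and normal forms.}

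\noindent{\bf The tree.} We choose a smooth curve $L=\{x=0\}$, the \emph{axis}, and call
$S_1,\dots,S_p$ the branches of $S$ other than $L$. Let $F_i$ be the Weierstrass polynomial
of $S_i$ in $y$, of degree $m_i=L\cdot S_i$, and let $m=\sum m_i\geq2$. The $m$ roots
$\varphi_\alpha$ of $\prod F_i$ are series in $z=x^{1/n}$, where $n=\mathrm{lcm}(m_i)$. They
are permuted by the group $G$ of $n$-th roots of unity acting on $z$. Orders are normalized
by $\ord x=1$, and we put $e=\min\ord(\varphi_\alpha-\varphi_\beta)$.

We require that the $m_i$ be the same for all curves of the class, and that one of the
following holds:
\begin{itemize}
\item[] $\epsilon=0$: $L$ is a prescribed branch $S_0$, with multiplicity $\lambda_0$;
\item[] $\epsilon=1$: $L$ is not a branch and $e,1/e\notin\Z$. We then put $\lambda_0=0$.
\end{itemize}

Such a choice always exists. If a branch is smooth, take it. Otherwise let $S_1$ be a
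branch whose first characteristic exponent $c=\beta_1/\beta_0$ is largest, and let $L$ have
maximal contact with $S_1$. Write $I$ for the intersection number divided by the product of
the multiplicities. Then $I(L,S_1)=c$ and $I(L,S_i)\le c$. The ultrametric inequality
\cite{Pl} gives $I(L,S_i)=\min(c,I(S_1,S_i))$, a topological invariant, and $e=1/c$. For an
irreducible curve a transverse axis is also allowed.

The \emph{tree} $T$ of Kuo and Lu \cite{KL} has the roots as leaves. Its \emph{nodes} are
the sets
$$v=\{\beta:\ \ord(\varphi_\beta-\varphi_\alpha)\geq e_v\},\qquad
e_v=\ord(\varphi_\alpha-\varphi_{\alpha'}),\quad\alpha\neq\alpha'.$$
A node $v$ is the disjoint union of its $s_v\ge2$ \emph{children}, which are nodes or
leaves, and $\sum_v(s_v-1)=m-1$. The node containing all the leaves is denoted by $*$, so
$e_*=e$. We write $u\wedge v$ for the smallest node containing $u$ and $v$. The tree, with
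its exponents, its $G$-action and the numbering of the orbits of leaves, depends only on
the marked topological class of $S\cup L$ \cite[Ch.~4]{Wa}. It is therefore the same for all
our curves.

A root of $F_i$ has weight $\lambda_\alpha=\lambda_i$. For a vertex $C$ and a node $v$ we put
\begin{equation}\label{res}
\lambda_C=\sum_{\alpha\in C}\lambda_\alpha,\qquad
|\lambda|_v=\lambda_0+\sum_\alpha\lambda_\alpha e_{\alpha\wedge v}.
\end{equation}
The \emph{class} $[v]$ of a node is its $G$-orbit. If it has $n_v$ elements, the stabilizer
$G_v$ is the subgroup fixing $x^{1/n_v}$. Let $q_v$ be the denominator of $n_ve_v$. Then
$G_v$ multiplies $x^{e_v}$ by the $q_v$-th roots of unity. Its orbits on the children of $v$
have $q_v$ elements, except possibly for one fixed child.

\bigskip\noindent{\bf Prenormal forms.} At each node choose, compatibly with $G$, a
$G_v$-orbit of \emph{reference children}. We take a single child whenever $G_v$ fixes one.
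Starting from the leaves, define $\varphi_v$ as the mean of the $\varphi_C$ over the
reference children of $v$. The series $\varphi_*$ is $G$-invariant, and we make it zero by a
translation of $y$. For a child $C$ of $v$ put $\psi_C=\varphi_C-\varphi_v$. Then
\begin{equation}\label{dec}
\varphi_\alpha=\sum_{C\ni\alpha,\ C\neq*}\psi_C,\qquad
\psi_{\gamma C}=\gamma\psi_C\quad(\gamma\in G),\qquad \psi_C=c_Cx^{e_v}+\cdots.
\end{equation}
The $c_C$ attached to the children of $v$ are distinct, and the sum of the $\psi_C$ over the
reference children is zero.

Fix one node $v$ in each class, and representatives $C_{v,1},C_{v,2},\dots$ of the orbits of
its children. The reference orbit is left out if it is a single child, and is listed first
otherwise. Write
$$\psi_{C_{v,l}}=x^{e_v}\sum_{k\in\frac1{n_vq_v}\N}a_{v,l,k}\,x^k,$$
where $a_{v,1,k}$ is absent if $C_{v,1}$ is a reference child and
$e_v+k\in\frac1{n_v}\Z$. We call $k$ the \emph{level} of $a_{v,l,k}$.

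The coordinates of level $0$, the first of which is $a_{*,1,0}$, range over the set $B$
defined as follows: for each $v$, the numbers $a_{v,l,0}^{q_v}$ are distinct and non-zero.
The other coordinates are free. Let $W$ be the set of all such sequences $a$, with no
convergence condition. By (\ref{dec}), each $a\in W$ gives roots with tree $T$. It thus
defines Weierstrass polynomials $F_{i,a}$, a formal curve $S_a$, a function
$N_a=x^{\lambda_0}\prod F_{i,a}^{\lambda_i}$ and a form $\omega_a=dN_a/N_a$. In suitable
coordinates, the form of any $f$ in the class is $\omega_a+dg$, with $a\in W$ and $g(0)=0$.

Two identifications of the tree of a marked curve with $T$ differ by an equivariant
automorphism which sends each vertex to a conjugate. Such an automorphism multiplies each
coordinate by a root of unity. These transformations form the finite group $\Gamma_0$. An
element $(\zeta_1,\zeta_2)\in(\C^*)^2$ acts by
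$$D(x,y)=(\zeta_1^nx,\zeta_2y),\qquad
a_{v,l,k}\mapsto\zeta_2\,\zeta_1^{-n(e_v+k)}a_{v,l,k},$$
and we have $D^*\omega_{Da}=\omega_a$.

\bigskip\noindent{\bf Normal forms.} Order the classes totally, so that a node precedes its
descendants. The following procedure is a version on trees of Bhargava's $P$-orderings
\cite{Bh}. Each node carries a counter $d(v)$, initially $0$, and is \emph{open} as long as
$d(v)<s_v-1$. Put
$$w(v)=\sum_ud(u)\,e_{u\wedge v}.$$
An open node is \emph{minimal} if $(w(v),[v])$ is lexicographically minimal among the open
nodes. At step $j=0,\dots,m-2$, choose a minimal node $v_j$, record $w_j=w(v_j)$ and
$d_j=d(v_j)$, and increase $d(v_j)$ by one.

The ancestors of a minimal node are closed, and its descendants have counter $0$. We have
$w_{j+1}\geq w_j+e$, and $w_j=je$ for $j<s_*$. Moreover $s_*\ge q_*$, and $q_*e$ is the
numerator of $e$. Hence
\begin{equation}\label{small}
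je\geq1+\epsilon\ \mbox{ if } j\geq s_*,\qquad
w_j\notin\{0,\epsilon\}\ \mbox{ if }j>0.
\end{equation}

\begin{lemma}\label{greedy}
The sequence $(w_j,[v_j],d_j)$ does not depend on the choices of minimal nodes. Along the
steps belonging to a given class, $d_j$ is non-decreasing.
\end{lemma}

\begin{proof}
We prove this for the procedure run on the subtree $T_u$ issued from a node $u$, by
induction on its size. The first $s_u-1$ steps are taken at $u$. Suppose that $j$ steps have
been taken, $i$ of them in the subtree $T_C$ of a child. For $v\in T_C$ we then have
$w(v)=je_u+w^C(v)-ie_u$, where $w^C$ is computed in $T_C$. So the steps in $T_C$ form a run
on $T_C$, and these runs are merged according to the keys $(w_i^C-ie_u,[v_i^C])$.

Since $w^C_{i+1}-w^C_i\geq e_C>e_u$, the keys increase strictly with $i$. The merged
sequence is therefore sorted by keys. Terms of the same class come from equal or conjugate
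children, which have the same sequence by induction. Such terms are thus sorted by their
index $i$. Hence terms with the same key have the same $d$, and $d$ is non-decreasing along
each class.
\end{proof}

\begin{defi}
For $k>0$ let $\kappa(v,k)$ be the number of indices $j$ such that $[v_j]=[v]$ and
$k-w_j+\epsilon\in\N=\{0,1,\dots\}$. Among the coordinates $a_{v,l,k}$ with given $v$ and
$k>0$, the first $\kappa(v,k)$ are called \emph{removable}. All other coordinates of $W$
are \emph{normal}. The space $A\subset W$ is defined by the vanishing of the removable
coordinates.
\end{defi}

\noindent Proposition \ref{split} shows that this makes sense and that $A$ has finite
dimension.

\section{The infinitesimal moduli space of foliations.}

We give to each coordinate a degree equal to its level, as in \cite{GP1}. Let $R$ be the
ring of series $\sum_{k\in\frac1n\N}r_kx^k$, where $r_k$ is a polynomial of degree at most
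$k$ in the coordinates of positive level, with coefficients in the ring $\C[B]$ of regular
functions on $B$. This ring is complete for the order in $x$. It is stable under $G$, acting
on $z$, and under $x\partial_x$. We call $r_0$ the \emph{reduction} of the series. A series
whose reduction vanishes nowhere on $B$ is a unit. If $C$ is a child of $v$, then
$\psi_C\in x^{e_v}R$.

\bigskip\noindent{\bf An auxiliary Jacobian curve.} At a node $v$ we use the chart
$y=\varphi_v+x^{e_v}y_v$. The polynomial
$\ell_\alpha=(y-\varphi_\alpha)/x^{e_{\alpha\wedge v}}$ lies in $R[y_v]$. Its reduction is
$y_v-c_C$ if $\alpha$ lies in the child $C$ of $v$, and is a unit of $\C[B]$ if
$\alpha\notin v$. In this chart
$$\omega_a=\omega^\lambda=|\lambda|_v\frac{dx}x+\sum_\alpha\lambda_\alpha
\frac{d\ell_\alpha}{\ell_\alpha}.$$

Take auxiliary weights $\theta=(\theta_0,\dots,\theta_p)$ and let $\omega^\theta$ be the
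corresponding form. We allow $\theta_0\ne0$ even if $\epsilon=1$. Write
$\omega^\lambda\wedge\omega^\theta=\Delta_v\,\frac{dx}x\wedge dy_v$. Then
$\Delta_v\prod\ell_\alpha^2\in R[y_v]$, and the reduction of $\Delta_v$ is
$$\bar\Delta_v=\sum_{C\ \mathrm{child\ of}\ v}\frac{b_C}{y_v-c_C},\qquad
b_C=|\lambda|_v\theta_C-|\theta|_v\lambda_C.$$
As a linear form in $\theta$, $b_C$ is not zero. Indeed the coefficient of $\theta_0$ is
$-\lambda_C$, and if it vanishes then $b_C=|\lambda|_v\theta_C$, which is not zero by $(H)$.
The same argument applies to $\sum_Cb_C=|\lambda|_v\theta_v-|\theta|_v\lambda_v$. We fix
$\theta$ so that all these numbers are non-zero. At the node $*$ this gives
\begin{equation}\label{det}
\lambda_0\theta_*-\theta_0\lambda_*\neq0.
\end{equation}

The monic numerator $\bar J_v$ of $\bar\Delta_v$ has degree $s_v-1$, and the $\bar J_v(c_C)$
are units. By Hensel's lemma, $\bar J_v$ lifts to a unique monic factor $J_v$ of
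$\Delta_v\prod\ell_\alpha^2$. (These factors are analogous to the packets of a polar curve in
\cite{KL}.) We put
$$M_v=R[y_v]/(J_v),\qquad M=\bigoplus_vM_v.$$
The algebra $M$ is free of rank $m-1$ over $R$, the group $G$ acts on it, and every power
series in $x,y$ has an image in it.

In $M_v$ the $\ell_\alpha$ are units and $\Delta_v=0$. The coefficient of $dx/x$ in
$\omega^\lambda$ reduces to $|\lambda|_v$, so it is a unit. Hence there is a $G$-invariant
$\rho\in M$ such that
\begin{equation}\label{rho}
\omega^\theta(Z)=\rho\,\omega^\lambda(Z)\quad\mbox{in }M[1/z]
\end{equation}
for every vector field $Z$ with at most a pole along $x=0$.

For $\xi=(\xi_\alpha)\in R[1/z]^m$ define
$$K(\xi)=\rho\sum_\alpha\frac{\lambda_\alpha\xi_\alpha}{y-\varphi_\alpha}
-\sum_\alpha\frac{\theta_\alpha\xi_\alpha}{y-\varphi_\alpha}\ \in M[1/z].$$
Taking $Z=\partial_y$ in (\ref{rho}) gives $K(1,\dots,1)=0$.

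Let $\mathbf 1_C$ be the indicator function of $C$. Let $\Lambda$ be the module of the sums
$\sum_v\sum_C\eta_Cx^{e_v}\mathbf 1_C$, where $C$ runs over the children of $v$,
$\eta_C\in R$, and the $\eta_C$ have sum zero on each reference orbit. It is free of rank
$m-1$. Together with $(1,\dots,1)$ it spans $R[1/z]^m$, by the construction leading to
(\ref{dec}). We identify a vector field on $W$ with the variation $(\xi_\alpha)$ of the
roots that it produces. Then $\Lambda^G$ consists of the vector fields whose components of
level $k$ have degree at most $k$, for all $k$.

\begin{lemma}\label{one}
Fix a point of $B$ and a node $v$. Suppose that numbers $\eta_C$ and a polynomial $Q$ satisfy
$$\sum_C\frac{b_C\eta_C}{y_v-c_C}\equiv Q\mod\bar J_v.$$
Then $\eta_C=E(c_C)$ for a polynomial $E$ of degree at most $\deg Q+1$, constant if $Q=0$.
\end{lemma}

\begin{proof}
The difference of the two sides equals $E\bar\Delta_v$ for some polynomial $E$. Compare the
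degrees at infinity, and then the residues at the $c_C$.
\end{proof}

\begin{lemma}\label{iso}
The map $K$ is a $G$-equivariant isomorphism from $\Lambda$ onto $M$. For a child $C$ of $v$,
the reduction of $K(x^{e_v}\mathbf 1_C)$ is supported on $v$ and its descendants. Its
component at $v$ is $-b_C/\big(|\lambda|_v(y_v-c_C)\big)$.
\end{lemma}

\begin{proof}
In $M_u$ we have $x^{e_v}/(y-\varphi_\alpha)=x^{e_v-e_{\alpha\wedge u}}/\ell_\alpha$. Let
$\alpha\in C$. The exponent is positive if $u\not\subset v$. It is zero if $u\subset v$ and
$u\not\subset C$. If $u\subset C$, replace $\mathbf 1_C$ by $\mathbf 1_C-(1,\dots,1)$. Only
leaves $\alpha\notin C$ then occur, and their exponents are non-negative.

This proves that $K(\Lambda)\subset M$, and the claim on the support. The value at $v$
follows because $\rho$ reduces there to $|\theta|_v/|\lambda|_v$. The reduction of $K$ is thus
block triangular. Its diagonal blocks are square, and are injective at each point of $B$ by
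Lemma \ref{one} with $Q=0$.
\end{proof}

\begin{lemma}\label{basis}
There are $G$-invariant monic polynomials $P_j\in R[y]$ of degree $j=0,\dots,m-2$, with
$P_j\in x^{je}R[y_*]$, which have the following properties.
\begin{enumerate}
\item The $x^{-w_j}P_j$ form a basis of $M$.
\item The reduction of $x^{-w_j}P_j$ vanishes on the classes preceding $[v_j]$. At each
$v\in[v_j]$ it is $y_v^{d_j}$ times a unit of $\C[B]$.
\item For each $v$ and each $0\le d<s_v-1$, the $w_j$ with $[v_j]=[v]$ and $d_j=d$ represent
each element of $(de_v+\frac1{n_v}\Z)/\Z$ exactly once.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the counters just before step $j$. Put $Q_u=x^{d(u)e_u}J_u(y_u)$ if $u$ is closed,
and $Q_u=(y-\varphi_u)^{d(u)}$ if $u$ is open. The product $P'_j=\prod_uQ_u$ is monic of
degree $j$ in $y$. Since $Q_u\in x^{d(u)e_{u\wedge v}}R[y_v]$, we have
$P'_j\in x^{w(v)}R[y_v]$ for every $v$. For $v=*$ this reads $P'_j\in x^{je}R[y_*]$.
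Moreover $P_j'$ vanishes in $M_v$ if $v$ is closed. So $x^{-w_j}P'_j$ lies in $M$. Its
reduction vanishes on the classes preceding $[v_j]$ and at the non-minimal nodes of $[v_j]$.

Let $v$ be minimal. Its descendants contribute $Q_u=1$. An ancestor $u$ is closed, and
contributes to the reduction the unit $\bar J_u(c_C)$, where $C$ is the child of $u$
containing $v$. A node disjoint from $v$ contributes a power of a unit $c_C-c_{C'}$. Finally
$d(v)=d_j$ by Lemma \ref{greedy}. Hence the reduction at $v$ is a unit times $y_v^{d_j}$.

There are $n_v$ steps with given class $[v]$ and given $d$, one for each node of the class.
A node which is minimal at one of these steps has not been chosen at an earlier one. The
matrix of the reductions is therefore block triangular, with triangular invertible diagonal
blocks. So the $x^{-w_j}P'_j$ form a basis of $M$.

Let $P_j$ be the mean of the conjugates of $P_j'$. The difference $P_j-P'_j$ has degree less
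than $j$ and its image lies in $x^{w_j}M$. Hence $x^{-w_j}(P_j-P'_j)$ is an $R$-combination
of the $x^{-w_i}P'_i$ with $i<j$. This proves (1).

The reduction of $x^{-w_j}P_j$ still vanishes on the preceding classes, and is a multiple of
$y_v^{d_j}$ at each $v\in[v_j]$. By (1), at each point of $B$ the $n_v$ vectors of
coefficients obtained for given $[v]$ and $d$ are independent. By invariance, each vector is
determined by its entry at $v$ and by $w_j$ modulo $\Z$. So these entries do not vanish, which
proves (2), and these $w_j$ are distinct modulo $\Z$. Since $x^{w_j}y_v^d$ is
$G_v$-invariant, we have $w_j-de_v\in\frac1{n_v}\Z$. This proves (3).
\end{proof}

For integers $i\geq-\epsilon$ with $i+w_j>0$, consider the vector field
$$T_{i,j}=K^{-1}(x^iP_j)\in(x^{i+w_j}\Lambda)^G.$$
Its components of level $k$ have degree at most $k-i-w_j$. In particular they vanish for
$k<i+w_j$.

\begin{prop}\label{split}
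There are at least $\kappa(v,k)$ coordinates with given $v$ and $k$, and $\dim A=\delta+1$.
Every vector field $\xi$ on $W$ is uniquely the sum of a possibly infinite combination of the
$T_{i,j}$ and of a field $\Pi(\xi)$ having only normal components. The entry of the matrix of
$\Pi$ from a coordinate of level $k$ to one of level $k'$ is a polynomial over $\C[B]$ of
degree at most $k'-k$.
\end{prop}

\begin{proof}
Fix a point of $B$. Filter the invariant elements of $\Lambda$ and $M$ first by their order
$k$ and then by the classes. By Lemma \ref{iso}, $K$ induces isomorphisms between the graded
pieces. On one side, the piece $(k,[v])$ has the $\partial/\partial a_{v,l,k}$ as a basis. On
the other side, by Lemma \ref{basis}, a basis is given by the $x^{k-w_j}P_j$ with $[v_j]=[v]$
and $w_j\equiv k$ modulo $\Z$. For $k>0$, exactly $\kappa=\kappa(v,k)$ of these come from
fields $T_{i,j}$. This proves the first claim.

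It also shows that the number of normal coordinates is the number of pairs $(j,k)$ with
$0\le k\equiv w_j$ modulo $\Z$, and either $k<w_j-\epsilon$ or $k=0$. The first alternative
gives $\delta$ pairs. By (\ref{small}), the second adds only $(0,0)$.

Now let $k>0$ lie in $\frac1{n_vq}\Z$, where $q=q_v$. We show that, in the piece $(k,[v])$,
the normal directions are a complement to the $\kappa$ fields $T_{i,j}$. Let $0\le d<q$ be
defined by $k-de_v\in\frac1{n_v}\Z$. By Lemma \ref{basis}, the basis above consists, at the
node $v$, of non-zero multiples of $x^ky_v^d,\ x^ky_v^{d+q},\dots$. By Lemma \ref{greedy}, the
$\kappa$ elements with $w_j\le k+\epsilon$ are the first $\kappa$ of this list.

Suppose that a normal direction, with components $\eta_Cx^{e_v+k}$ on the children of $v$, is
sent into their span. Lemmas \ref{iso} and \ref{one} give $\eta_C=E(c_C)$ with
$\deg E\leq d+(\kappa-1)q+1$, or with $E$ constant if $\kappa=0$. An element of $G_v$ which
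multiplies $c_C$ by $\zeta$ multiplies $\eta_C$ by $\zeta^{d+1}$. So we may keep only the
monomials of $E$ whose degree is congruent to $d+1$ modulo $q$. There are two cases.
\begin{itemize}
\item If $d<q-1$, then $E=y_v^{d+1}E_1(y_v^q)$ with $\deg E_1<\kappa$. The removable
coordinates give $\kappa$ distinct zeros $c_C^q\neq0$ of $E_1$.
\item If $d=q-1$, then $E=E_1(y_v^q)$ with $\deg E_1\le\kappa$. Here
$e_v+k\in\frac1{n_v}\Z$, so the reference orbit carries no coordinate of level $k$. This
orbit and the removable coordinates give $\kappa+1$ distinct zeros of $E_1$.
\end{itemize}
In both cases $E=0$, as required.

Consider the matrix expressing the $T_{i,j}$ and the normal directions in terms of the
$\partial/\partial a_{v,l,k}$. It is block triangular with respect to the levels. We have just
proved that its diagonal blocks are invertible over $\C[B]$. Its entries from level $k$ to
level $k'$ have degree at most $k'-k$. Its inverse has the same properties.
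\end{proof}

\noindent{\bf Trivial directions.} Let $\Bbbk$ be a polynomial ring over $\C$ in finitely many
parameters. Let $W(\Bbbk)$ be the set of points with coordinates in $\Bbbk$ whose part of
level $0$ is a constant point of $B$. All the preceding constructions specialize at such a
point. Tangent vectors have components in $\Bbbk$ and no component of level $0$.

Put $\OO=\Bbbk[[x,y]]$ and $\mm=(x,y)$. Let $\nu$ be the monomial valuation with $\nu(x)=1$
and $\nu(y)=e$. Let $\uu$ be the set of vector fields $Z$ over $\OO$ such that
$$\nu(Z(x))>1,\qquad\nu(Z(y))>e,\qquad Z(x)\in x^{1-\epsilon}\OO.$$
The maps $(x+Z(x),y+Z(y))$ with $Z\in\uu$ form a group $U(\Bbbk)$.

We put $F_0=x$. A tangent vector $\xi$ at $a\in W(\Bbbk)$ \emph{has cofactor $g$} if there is
$Z\in\uu$ such that
$$(\xi+Z)F_i=g_iF_i\quad(0\le i\le p),\qquad g_1,\dots,g_p\in\OO,\qquad\sum\lambda_ig_i=g.$$
The derivation $\xi+Z$ raises the valuation of each $F_i$. So $g_i\in\mm$ for every branch,
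and $g\in\mm$. For $g\in\mm$ we put
$$X_g=-\Pi K^{-1}(\rho g).$$

\begin{prop}\label{key}
If $\xi$ has cofactor $g$, then $\Pi(\xi)=X_g(a)$. The converse holds if $g\in\mm$ is a
polynomial in $y$. In particular, $\xi$ has cofactor $0$ if and only if $\Pi(\xi)=0$.
\end{prop}

\begin{proof}
Put $h=\sum\theta_ig_i\in x^{-\epsilon}\OO$. Then
\begin{equation}\label{sys}
\omega^\lambda(Z)=g+\sum\frac{\lambda_\alpha\xi_\alpha}{y-\varphi_\alpha},\qquad
\omega^\theta(Z)=h+\sum\frac{\theta_\alpha\xi_\alpha}{y-\varphi_\alpha},
\end{equation}
and (\ref{rho}) gives $K(\xi)+\rho g=h$ in $M[1/z]$. The product
$\prod_vx^{(s_v-1)e_v}J_v(y_v)$ is a $G$-invariant Weierstrass polynomial of degree $m-1$,
and it vanishes in $M$. Dividing by it, we may replace $h$ by $\sum h_jP_j$ with
$h_j\in x^{-\epsilon}\Bbbk[[x]]$. Since $K(\xi)+\rho g$ has positive order, we have
$\ord h_j+w_j>0$. So $\xi+K^{-1}(\rho g)$ is a combination of the $T_{i,j}$. This is the first
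claim.

Conversely, suppose that $K(\xi)+\rho g$ is the image of such a polynomial $h=\sum h_jP_j$.
We have $\nu(P_j)=je$. This equals $w_j$ if $j<s_*$, and exceeds $\epsilon$ otherwise, by
(\ref{small}). Hence $\nu(h)>0$.

We look for $Z=Z_1\,x\partial_x+Z_2\,y\partial_y$, with $Z_1,Z_2\in\Bbbk((x))[y]$, such that
the polynomial parts in $y$ of $\omega^\lambda(Z)$ and $\omega^\theta(Z)$ are $g$ and $h$. For
$r\ge1$ the sum $p_r=\sum\lambda_\alpha\varphi_\alpha^r$ lies in $x\Bbbk[[x]]$ and has order at
least $re$. At $y=\infty$ we have
$$\omega^\lambda(Z)=Z_1\Big(\lambda_0-\sum_{r\ge1}\frac{xp_r'}{r\,y^r}\Big)
+Z_2\Big(\lambda_*+\sum_{r\geq1}\frac{p_r}{y^r}\Big),$$
and similarly for $\theta$. By (\ref{det}) we can solve for the coefficients of $Z_1$ and
$Z_2$ by decreasing degree in $y$. This gives $Z_1,Z_2\in x^{-\epsilon}\OO$ with
$\nu(Z_1),\nu(Z_2)>0$. If $\epsilon=1$, then $\lambda_0=0$ and $\lambda_*\ne0$. Since $x$
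divides $p_r$, the equation for $g$ then shows that $Z_2\in\OO$. So $Z\in\uu$ in both cases.

Let $\xi'_\alpha$ be the value of $Z(y-\varphi_\alpha)$ at $y=\varphi_\alpha$. By partial
fractions, (\ref{sys}) holds with $\xi'$ in place of $\xi$. Thus $K(\xi')=K(\xi)$. By Lemma
\ref{iso}, the difference $c=\xi_\alpha-\xi'_\alpha$ does not depend on $\alpha$. It is
$G$-invariant and has order greater than $e$, so $Z+c\,\partial_y\in\uu$. The polynomial
$(\xi+Z+c\,\partial_y)F_i$ vanishes at the roots of $F_i$, so it is a multiple of $F_i$.
Finally, adding $c\,\partial_y$ does not change the polynomial part of $\omega^\lambda(Z)$, so
the cofactor is $g$.
\end{proof}

\section{The global moduli spaces of foliations and functions.}

We first reduce the problem to the formal classification of the forms $\omega$.

\begin{lemma}\label{forms}
Two functions of the class define analytically equivalent foliations if and only if their
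forms satisfy $\Phi^*\omega'=\omega$ for a formal marked conjugacy $\Phi$. In this case $\Phi$
can be chosen convergent.
\end{lemma}

\begin{proof}
The relation $\Phi^*\omega'=\omega$ means that $f'_i\circ\Phi=c_i\exp(u_i)f_i$, with
$c_i\in\C^*$, $u_i(0)=0$ and $\sum\lambda_iu_i=0$. This is an analytic system in $(\Phi,u_i)$.
By Artin's theorem \cite{Ar}, a formal solution is approximated to any order by convergent
ones.

Conversely, a conjugacy of the foliations gives $\Phi^*\omega'=\omega+dg$, with $g(0)=0$ and
$dg\wedge\omega=0$. Suppose that $g\neq0$. By \cite{MM}, the holomorphic first integrals form
a ring $\C\{f_0\}$. The quotient $\omega/df_0$ is a meromorphic first integral. It has no
point of indeterminacy, since there are only finitely many separatrices. So it is a
meromorphic function of $f_0$. As $\omega$ has simple poles, we can choose $f_0$ such that
$\omega=c\,df_0/f_0$. Then $\omega+t\,dg=u_t\omega$ with $u_t(0)=1$, and a reduced equation
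$H$ of $S$ divides $g$.

Let $I$ be the ideal generated by the two coefficients of $H\omega$. On any arc not contained
in $S$ the form $\omega$ has a pole. By the valuative criterion, $H$ is integral over $I$. The
Brian\c con--Skoda theorem \cite{BS} in dimension two gives $H^2\in I$. So there is a
holomorphic vector field $Z$ with $\omega(Z)=H$. It is tangent to $S$, hence vanishes at the
origin. The flow of $-gZ/(Hu_t)$ conjugates $\omega$ to $\omega+dg$ and preserves each branch.
\end{proof}

From now on conjugacies are formal, and each one sends the $i$-th branch to the $i$-th branch.

\begin{lemma}\label{torus}
Let $a,b\in W(\C)$. Any conjugacy $\Phi$ from $S_a$ to $S_b$ is the composition of a diagonal
linear map and an element of $U(\C)$.
\end{lemma}

\begin{proof}
Write $x\circ\Phi=xu_1+h_1(y)$ and $y\circ\Phi=yu_2+h_2(x)$. The map $\Phi$ preserves
primitive parametrizations of the branches. So, along $y=\varphi_\alpha$, the order of
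$x\circ\Phi$ is $1$. The order of $y\circ\Phi$ is, like that of $\varphi_\alpha$, greater than
$e$ if $\alpha$ lies in a fixed reference child of $*$, and equal to $e$ otherwise.

Take a root of order $e$. It gives $\nu(h_2)\geq e$. If $e\in\Z$, there is also a root of order
greater than $e$. So $\nu(h_2)>e$ in all cases, and $u_2$ is a unit. If $\epsilon=0$, then
$h_1=0$. If $\epsilon=1$, then $\nu(h_1)\geq1$, and equality is impossible because
$1/e\notin\Z$. So $u_1$ is a unit too.
\end{proof}

\begin{lemma}\label{unit}
Let $a\in W(\Bbbk)$.
\begin{enumerate}
\item Any $\Phi\in U(\Bbbk)$, followed by a unique translation $y\mapsto y+c(x)$ in
$U(\Bbbk)$, sends $S_a$ to $S_{a'}$ for some $a'\in W(\Bbbk)$ over the same point of $B$. For
this composition, $F_{i,a'}\circ\Phi=\exp(u_i)F_{i,a}$ with $u_i\in\mm$ for each branch.
\item For $g\in\mm$ there are $\Phi\in U(\Bbbk)$ and $a'\in W(\Bbbk)$ such that
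$\Phi^*\omega_{a'}=\omega_a+dg$. At the values of the parameters where $g=0$, we have
$\Phi=\mathrm{id}$ and $a'=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $(x_\alpha,y_\alpha)=\Phi(x,\varphi_\alpha)$. We have $x_\alpha=x(1+o(1))$, where $o$
refers to the order in $x$. So the relation $\varphi'_\alpha(x_\alpha)=y_\alpha$ defines an
equivariant family in $\Bbbk[[z]]$, with $\varphi'_\alpha=\varphi_\alpha+o(x^e)$. Let
$k=e_{\alpha\wedge\beta}$. The definition of $U$ gives
$$y_\alpha-y_\beta=\varphi_\alpha-\varphi_\beta+o(x^k),\qquad x_\alpha/x_\beta=1+o(x^{k-e}).$$
Hence $\varphi'_\alpha-\varphi'_\beta=\varphi_\alpha-\varphi_\beta+o(x^k)$. The tree and the
$c_C$ are therefore unchanged. It remains to subtract $\varphi'_*$, which has order greater
than $e$. The last claim follows by Weierstrass division and comparison of the $\nu$-initial
forms.

(2) Let $d=\nu(g)>0$ and $h=g/|\lambda|_*$. Apply (1) to $(x\exp h,\ y\exp(eh))$. This map
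preserves each curve $y=cx^e$, so $\varphi'_\alpha-\varphi_\alpha=o(x^{e+d})$. Consequently
$F_{i,a'}-F_{i,a}$ and $F_{i,a}\circ\Phi-\exp(m_ieh)F_{i,a}$ have valuation greater than
$m_ie+d$. Thus $\nu(u_i-m_ieh)>d$ for $i\ge1$, while $u_0=h$. Since
$|\lambda|_*=\lambda_0+e\sum m_i\lambda_i$, we obtain
$$\Phi^*(\omega_{a'}+dg')=\omega_a+dg\quad\mbox{with}\quad\nu(g')>d.$$
The iteration of this step converges formally. Each step is the identity where $g=0$.
\end{proof}

A path $a(t)\in W(\Bbbk[t])$ is \emph{trivial} if $\Phi_t^*\omega_{a(t)}$ is independent of $t$
for some $\Phi_t\in U(\Bbbk[t])$.

\begin{lemma}\label{path}
A path is trivial if and only if $\Pi(\dot a)=0$. Given $a\in W(\Bbbk)$, prescribe the
removable coordinates as polynomials in $t$ starting from those of $a$. Then there is a unique
trivial path from $a$ with these removable coordinates.
\end{lemma}

\begin{proof}
Suppose that $F_{i,a(t)}\circ\Phi_t=\exp(u_{i,t})F_i$, where the $F_i$ do not depend on $t$.
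Differentiating shows that
\begin{equation}\label{der}
\dot a\ \mbox{ has cofactor }\ \Big(\sum\lambda_i\dot u_{i,t}\Big)\circ\Phi_t^{-1}.
\end{equation}
Conversely, a field $Z_t\in\uu$ over $\Bbbk[t]$ raises $\nu$, so it has a flow in
$U(\Bbbk[t])$. The relations $(\dot a+Z_t)F_{i,a(t)}=g_iF_{i,a(t)}$ integrate to the
relations above, with $u_{i,t}=\int_0^tg_i\circ\Phi$. The first claim now follows from
Proposition \ref{key}.

The equation $\Pi(\dot a)=0$ gives the derivative of a normal coordinate of level $k$ as a
finite combination of derivatives of removable coordinates. These have positive levels. By
Proposition \ref{split}, the coefficients are therefore polynomials in coordinates of level
less than $k$. So the system is solved, uniquely, by successive integrations of polynomials.
\end{proof}

\begin{prop}[Existence of normal forms]\label{ex}
For $a\in W(\Bbbk)$ and $g\in\mm$, there are $b\in A(\Bbbk)$ and $\Phi\in U(\Bbbk)$ with
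$\Phi^*\omega_b=\omega_a+dg$.
\end{prop}

\begin{proof}
By Lemma \ref{unit} we may assume that $g=0$. Follow, up to $t=1$, the trivial path whose
removable coordinates are those of $a$ multiplied by $1-t$.
\end{proof}

\begin{prop}[Unicity of normal forms]\label{un}
Let $a,b\in A$. If $\Phi^*\omega_b=\omega_a$ with $\Phi\in U(\C)$, then $b\in\Gamma_0a$.
\end{prop}

\begin{proof}
The segment $\mathrm{id}+t(\Phi-\mathrm{id})$ lies in $U(\C[t])$. By Lemma \ref{unit}(1), after
a translation it sends $\omega_a$ to a form $\omega_{a'(t)}+dg_t$. The translation and $g_t$
vanish at $t=0$ and $t=1$. Moreover $a'(0)=a$ and $a'(1)\in\Gamma_0b$. By Lemma \ref{unit}(2)
we get a trivial path $a(t)$ in $W$ with the same endpoints.

The removable coordinates of $a(t)$ form a loop based at $0$, which we contract. Over
$\Bbbk=\C[s]$, let $a(s,t)$ be the trivial path from $a$ whose removable coordinates are those
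of $a(t)$ multiplied by $s$. By unicity, $a(0,t)=a$ and $a(1,t)=a(t)$. The path
$s\mapsto a(s,1)$ lies in $A$. It is trivial, because $\Phi_{s,1}^*\omega_{a(s,1)}=\omega_a$
for some $\Phi_{s,1}\in U(\C[s])$. Its derivative is thus both fixed and annihilated by $\Pi$.
So this path is constant, and $a(1)=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{forms} it suffices to classify the forms formally. Existence is Proposition
\ref{ex}. Unicity follows from Lemma \ref{torus} and Proposition \ref{un}. Points of the same
$\Gamma$-orbit give conjugate forms by the definition of $\Gamma$. The dimension was computed
in Proposition \ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{forms} and Proposition \ref{ex}, $f$ is right equivalent to $cN_a$ with
$c\in\C^*$ and $a\in A$. We have $N_{Da}\circ D=\chi N_a$, where
$\chi=\zeta_1^{n\lambda_0}\zeta_2^{\lambda_*}$. The coordinate $a_{*,1,0}$ is multiplied by
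$\chi'=\zeta_2\zeta_1^{-ne}$. Since $|\lambda|_*\neq0$, the endomorphism $(\chi,\chi')$ of
$(\C^*)^2$ is onto and has finite kernel. So we can make $c=a_{*,1,0}=1$.

Suppose that $N_b\circ\Phi=N_a$, and write $\Phi=D\circ\Psi$ with $\Psi\in U(\C)$. The
$\nu$-initial forms give $\chi=1$, and Proposition \ref{un} gives $D^{-1}b\in\Gamma_0a$. So the
right equivalence classes in $A$ are the orbits of $\Gamma_0\times\ker\chi$. The subgroup
which preserves $A_1$ is finite.
\end{proof}

\begin{rema}\label{dic}\rm
Take three lines $H=0$, with $\sum\lambda_i=0$. Every $N_a$ defines the radial foliation, and
$H\omega_a=\ell\,(x\,dy-y\,dx)$ for a linear form $\ell$ prime to $H$. The form
$H(\omega_a+dx)$ has an isolated singularity of multiplicity two. So the foliation of
$\exp(x)N_a$ has no normal form in $A$, and Theorem \ref{A} fails without $(H)$.
\end{rema}

\section{The moduli space of curves.}

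The family $S_a$ does not depend on $\lambda$. To prove Theorem \ref{C} we may therefore give
every branch the multiplicity $1$.

For $i+j\geq1$ let $X_{i,j}$ be the restriction of $X_{x^iy^j}$ to $A$. The image of $x^iy^j$
lies in $x^{i+je}M$. So the components of level $k$ of $X_{i,j}$ have degree at most
$k-i-je$. Only finitely many of these fields are non-zero, and all of them annihilate $\C[B]$
and strictly lower the degree. They therefore generate a finite dimensional nilpotent Lie
algebra of locally nilpotent derivations. It is the Lie algebra of a unipotent group $V$ acting
algebraically on $A$.

By Proposition \ref{key}, $X_{i,j}(a)$ is the only vector tangent to the fibre of $A\to B$
which has cofactor $x^iy^j$. Hence $\Gamma$ multiplies $X_{i,j}$ by a character. So
$\GG=\Gamma\ltimes V$ is a solvable algebraic group acting on $A$.

\begin{prop}\label{orb}
The marked curves $S_a$ and $S_b$ are analytically equivalent if and only if $b\in\GG a$. The
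orbit $\GG a$ has dimension $1+\mu-\tau(a)$.
\end{prop}

\begin{proof}
An integral curve $a(t)$ of $X_{i,j}$ is polynomial, and $\dot a$ has cofactor $x^iy^j$. The
flow of the corresponding field $Z_t$ sends $S_{a(0)}$ to $S_{a(t)}$. By Artin's theorem, this
formal equivalence implies analytic equivalence. So the class of the curve is constant on each
orbit.

Conversely, suppose that the curves are equivalent. By Lemma \ref{torus} we may assume that
$\Phi^*\omega_b=\omega_a+dg$ with $\Phi\in U(\C)$ and $g\in\mm$. Proposition \ref{ex} over
$\C[t]$ gives a path $a(t)$ in $A$ with $\Phi_t^*\omega_{a(t)}=\omega_a+t\,dg$. By Proposition
\ref{un}, $a(0)\in\Gamma_0a$ and $a(1)\in\Gamma_0b$. By (\ref{der}), $\dot a$ has cofactor
$g\circ\Phi_t^{-1}=\sum g_{i,j}(t)x^iy^j$. Thus
$$\dot a=\sum g_{i,j}(t)\,X_{i,j}(a(t)),$$
and the path stays in one orbit of $V$.

For the dimension we work in a space of jets of high order. There the right orbit of $N_a$ has
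codimension $\mu+2$ and its contact orbit has codimension $\tau(a)+2$ \cite[\S I.2]{GLS}. Let
$\mathrm{Diff}$ be the group of jets of diffeomorphisms. By Theorem \ref{B}, the map
$(\Phi,b)\mapsto N_b\circ\Phi$ sends $\mathrm{Diff}\times\GG a$ onto the contact orbit. In a
fibre, $b$ runs over finitely many orbits of $\ker\chi$, since there are finitely many
markings. Each of these orbits has dimension $1$. For given $b$, the jet $\Phi$ runs over a
coset of the stabilizer of $N_b$, whose dimension depends only on $\mu$. Counting dimensions
gives $\dim\GG a=1+\mu-\tau(a)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{C}]
We use a lemma of Miyata \cite{Mi}: if a group acts on a polynomial ring $F[u]$ and preserves
the field $F$, then the invariant field of $F(u)$ is generated over that of $F$ by one
invariant polynomial, possibly constant.

The group $\GG$ acts diagonally on the coordinates of $B$. So $\C(B)^\GG$ is generated by a
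basis of the lattice of invariant Laurent monomials. Adjoin the other coordinates of $A$ one at
a time, by increasing level. An element of $\GG$ sends each of them to a multiple of itself
plus a function of the preceding ones. Miyata's lemma applies at each step, so $\C(A)^\GG$ is
purely transcendental over $\C$.

By Rosenlicht's theorem \cite{Ro}, generators of this field separate the orbits in a dense
invariant open set, and its transcendence degree is the codimension of a generic orbit. By
Proposition \ref{orb} this codimension is $\delta-\mu+\min\tau$.
\end{proof}

\noindent{\bf Examples.}

(1) Take $P$ smooth transverse branches, one of which is the axis. There is one node, and
$w_j=j$ for $0\le j\leq P-3$. Thus $\delta=(P-2)(P-3)/2$. The branches of the normal form are
$$x=0,\quad y=0,\quad y=a_{1,0}x,\quad y=\sum_{k=0}^{l-2}a_{l,k}x^{k+1}\quad(2\leq l\leq P-2).$$
Fixing $a_{1,0}$, we recover the triangular normal forms of \cite{GP1} and their $\C^*$-action.

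\medskip
(2) Take the class of $\prod_{i=1}^P(y+a_ix)\prod_{i=1}^Q(y+b_ix^2)$ with $P,Q\ge2$, and let one
of the $P$ lines be the axis. The $w_j$ are $0,1,\dots,P-2$ at the first node and
$P-1,P+1,\dots,P+2Q-5$ at the second. So
$$\delta=\frac{(P+Q-2)(P+Q-3)}2+\frac{(Q-1)(Q-2)}2,$$
which is the dimension of the local family of \cite{Lo}.

\medskip
(3) Take the Newton degenerate branch with characteristic exponents $3/2$ and $7/4$, and a
transverse axis. The node $*$ has two conjugate children of exponent $7/4$, and
$(w_j)=(0,\frac32,3)$. At $*$ all coordinates of positive level are removable. At the other
class the removable levels are $\frac12+\N$ and $2+\N$. The normal form is the Weierstrass
polynomial of
$$y=ax^{3/2}+bx^{7/4}+cx^{11/4},\qquad ab\neq0.$$
Thus $\delta=2$, the modality of Arnold's singularity $W^{\#}_{1,1}$.

\end{document}
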